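\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\gs}{g_{\rm s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Yout}{Y_{\rm out}}

\begin{document}

\title{A converse to the loop equations in 2d topological gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the loop equations of Witten-Kontsevich gravity at finite string coupling. Okuyama and Sakai proved, genus by genus and for general couplings, that the multi-boundary correlators obey them. We prove a converse: the equations force the spectrum to be discrete. The density of states is only assumed to be a real random distribution, which need not be positive or a sum of delta functions. For arbitrary couplings we show that the late-time slope of the spectral form factor is one constant throughout the spectrum, and that it vanishes exactly when the spectrum is discrete and non-degenerate. It does vanish for every background with finitely many couplings, and for any background with a ground state. If the equations also hold with finite sources, these solutions are, up to sign, precisely the Coulomb gases of the hermitian matrix model. In the Airy case we obtain the characterization of Bourgade and Huang, for the unitary class, without its particle and positivity hypotheses. A Gaussian solution shows that discreteness can fail when there is no spectral edge.
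}

\maketitle

\section{Introduction}\label{sec:intro}

Witten-Kontsevich topological gravity \cite{Witten,Kontsevich} contains the $(2,2m-1)$ minimal strings and Jackiw-Teitelboim (JT) gravity as special choices of its couplings $t_k$. In the holographic reading of \cite{SSS}, its path integral with $n$ boundaries computes an ensemble average
\begin{equation}
 \bra Z(\beta_1)\cdots Z(\beta_n)\ket,\qquad Z(\beta)=\Tr e^{-\beta H}.
 \label{eq:corr}
\end{equation}
These correlators satisfy loop equations, which express the Virasoro constraints \cite{FKN,DVV}. Okuyama and Sakai \cite{OS} proved the equations for arbitrary $\{t_k\}$, to all orders in the genus counting parameter $\gs$. They interpreted them as null state conditions in the sense of Marolf and Maxfield \cite{MM}.

The left side of \eqref{eq:corr} is defined by gravity, but the existence of a Hamiltonian $H$ is an additional statement. The genus expansion of the density of states does not display any discrete levels. The known converses to the loop equations take the levels as given. Eynard \cite{Eynard} classifies the solutions among linear forms on symmetric polynomials in $N$ eigenvalues. Bourgade and Huang \cite{BH} and Riabov \cite{Riabov} prove that the loop equations characterize the sine and Airy processes among resolvents generated by particles, that is, by positive integer point masses.

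In this paper we derive the levels from the loop equations, at finite $\gs$ and for general couplings. We assume that the correlators are averages over an ensemble of real densities $\rho$, which may be arbitrary distributions. We prove a dichotomy: either the ramp of the spectral form factor continues forever, with the same slope at all energies, or the spectrum is discrete and non-degenerate. A spectral edge excludes the first possibility. The equations with sources then fix the joint law of the levels in any interval, given the rest. Together with the converse implication, this turns the loop equations from a property of the matrix model into a characterization of it.

The main tool is a combination of two loop equations in which the four-boundary correlator cancels. It leaves a third order linear equation for the two-boundary correlator. This is the level three null vector equation of \cite{BPZ} for a weight one field at $c=1$; see \cite{ER} for the relation between $c=1$ Ward identities and loop equations. We also use the idea of \cite{BMP} of estimating moments by inserting the complex conjugate resolvent in a loop equation.

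Section \ref{sec:setup} formulates the equations at finite coupling. Section \ref{sec:proof} states and proves the results and treats examples. Section \ref{sec:relation} compares them with earlier work, and section \ref{sec:conclusion} lists what remains open. Three technical steps are carried out in appendices \ref{sec:bound}, \ref{sec:flow} and \ref{sec:airy}.

\section{Loop equations at finite coupling}\label{sec:setup}

\subsection{From boundary lengths to the resolvent}

Let $Z_n$ be the connected part of \eqref{eq:corr}. Let $\tZ_n$ equal $Z_n$, except that the disk amplitude $Z_1^{g=0}$ is removed from $Z_1$. With $S=\{1,\ldots,n\}$, the equations of \cite{OS} read
\begin{equation}
\begin{aligned}
 \frac{1}{\gs}V_{\rm eff}'(\del_\beta)\tZ_{n+1}(\beta,\beta_S)
 &=\int_0^\beta ds\Bigl[Z_{n+2}(s,\beta-s,\beta_S)
 +\sum_{I\subset S}\tZ_{|I|+1}(s,\beta_I)\tZ_{n-|I|+1}(\beta-s,\beta_{S\setminus I})\Bigr]\\
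 &\quad+\sum_{j\in S}\beta_jZ_n(\beta_1,\ldots,\beta_j+\beta,\ldots,\beta_n).
\end{aligned}
\label{eq:OS}
\end{equation}
Here
\begin{equation}
 V_{\rm eff}'(\xi)=-2\sum_{k\ge1}\frac{I_k-\delta_{k,1}}{(2k-1)!!}\,[2(\xi-u_0)]^{k-\frac12},
 \qquad I_k=\sum_{j\ge0}t_{k+j}\frac{u_0^j}{j!},
\end{equation}
and $u_0$ solves $I_0=u_0$. Introduce the resolvent
\begin{equation}
 Y(z)=\int_0^\infty d\beta\,e^{-\beta z}\bigl[Z(\beta)-Z_1^{g=0}(\beta)\bigr]-\frac{1}{2\gs}V_{\rm eff}'(z).
\end{equation}
For a polynomial $\Phi$ in $Y(w_1),\ldots,Y(w_n)$ we put
\begin{equation}
 P_\Phi(z)=\bigl\bra Y(z)^2\Phi+\cD_z\Phi\bigr\ket,\qquad
 \cD_zY(w)=\del_w\frac{Y(z)-Y(w)}{z-w},
 \label{eq:P}
\end{equation}
where $\cD_z$ acts on $\Phi$ as a derivation.

The Laplace transform sends the convolution in \eqref{eq:OS} to a product and the last term to $\cD_z$. It sends $V_{\rm eff}'(\del_\beta)$ to multiplication by $V_{\rm eff}'(z)$, with the non-negative integer powers of $z-u_0$ discarded. Thus \eqref{eq:OS} takes the standard resolvent form: $P_\Phi(z)$ has no pole and no branch point at $z=u_0$, and so is regular across the spectrum. If only finitely many couplings are present, $P_\Phi$ is a polynomial with the same leading term as $V_{\rm eff}'(z)^2\bra\Phi\ket/4\gs^2$.

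\subsection{Real solutions}

The resolvent form makes sense without a genus expansion, and we take it as the definition at finite $\gs$. Let $\cI$ be an open interval of values of $x=-E$, where $E$ is the energy, and let $\Omega=\cI+\ri\bbR$. From now on $\bra\cdot\ket$ is the expectation in a probability space, and $\|\cdot\|_p$ is its $L^p$ norm. A \emph{real solution} on $\cI$ is a random holomorphic function $Y$ on $\Omega\setminus\cI$ with three properties.
\begin{itemize}
\item[(i)] $Y(\bar z)=\overline{Y(z)}$.
\item[(ii)] For each $p<\infty$ and each compact subset of $\Omega$ there are $C,N$ such that $\|Y(z)\|_p\le C|\im z|^{-N}$ on that set.
\item[(iii)] For each polynomial $\Phi$, the function $P_\Phi$ extends holomorphically to $\Omega$.
\end{itemize}
By (i) and (ii), the density
\begin{equation}
 \rho(f)=-\frac1\pi\lim_{\ve\to+0}\int dx\,f(x)\im Y(x+\ri\ve),\qquad f\in C_c^\infty(\cI),
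\end{equation}
is a real random distribution. The limit exists almost surely and in every $L^p$.

The couplings do not appear in (i)--(iii), so all backgrounds are covered at once. We call the background \emph{finite} if $\cI=\bbR$ and
\begin{equation}
 P_\Phi(z)=c\,\bra\Phi\ket z^d+(\text{a polynomial of degree less than }d),
 \label{eq:finite}
\end{equation}
with $c>0$ and $d\ge1$ independent of $\Phi$. The $(2,2m-1)$ backgrounds have $d=2m-1$. The maps $Y\to-Y$ and $Y(z)\to\lambda Y(x_0+\lambda z)$, with $\lambda>0$ and $x_0\in\bbR$, send real solutions to real solutions.

We say that a solution \emph{admits sources} if (iii) also holds for
\begin{equation}
 \Phi=\exp\Bigl(\ri\re\sum_jc_jY(w_j)\Bigr),\qquad c_j\in\mathbb{C}.
 \label{eq:source}
\end{equation}
This is the generating function version of the loop equations.

\subsection{Localization}

Each $f\in C_c^\infty(\cI)$ has an almost analytic extension $\tilde f\in C_c^\infty(\Omega)$, for which $\bar\del\tilde f$ vanishes to infinite order on $\cI$. The Cauchy-Pompeiu formula gives
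\begin{equation}
 \rho(f)=-\frac1\pi\int d^2\zeta\,\bar\del\tilde f\,Y,\qquad
 \rho\Bigl(\frac{f}{z-\cdot}\Bigr)=\tilde f(z)Y(z)+\frac1\pi\int d^2\zeta\,\frac{\bar\del\tilde f(\zeta)Y(\zeta)}{\zeta-z}.
 \label{eq:CP}
\end{equation}

Fix an almost analytic $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open rectangle $\cU=\overline{\cU}{}^{\,\circ}$ symmetric about the real axis. Any compact subset of $\Omega$ can be placed in such a $\cU$. For $z\in\cU$ define the regular part of a function $F$ by
\begin{equation}
 \cR F(z)=-\frac1\pi\int d^2\zeta\,\frac{\bar\del\chi(\zeta)F(\zeta)}{\zeta-z}.
\end{equation}
Then $\cR F=F$ if $F$ is holomorphic on $\Omega$, and $\cR[(\zeta-w)^{-1}]=0$ for $w\in\cU$. Put
\begin{equation}
 T=\cR[Y^2],\qquad K=\cR Y,\qquad W=Y-K,\qquad k(z,w)=\del_w\frac{K(z)-K(w)}{z-w}.
\end{equation}
By (ii), the functions $T$, $K$ and $k$ are holomorphic across the real axis, with locally bounded $L^p$ norms. The identity $P_\Phi=\cR P_\Phi$ becomes
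\begin{equation}
 \bigl\bra(Y(z)^2-T(z))\Phi+D_z\Phi\bigr\ket=0,\qquad
 D_zY(w)=\del_w\frac{W(z)-W(w)}{z-w},
 \label{eq:loop}
\end{equation}
for arguments in $\cU\setminus\cI$. This equation may be differentiated or integrated in any of its arguments.

If each $Y(w)$ has a finite exponential moment, the solution automatically admits sources. Indeed, replace $c_j$ by $sc_j$ in \eqref{eq:source}. The left side of \eqref{eq:loop} is then analytic in a strip around the real $s$ axis, and its Taylor coefficients at $s=0$ vanish.

\section{Proof of discreteness}\label{sec:proof}

\subsection{Statement of the results}

For a real window function $h\in C_c^\infty(\cI)$, the spectral form factor is
\begin{equation}
 S_h(t)=\bigl\bra|\rho(he^{-\ri tx})|^2\bigr\ket .
\end{equation}

\begin{theorem}\label{thm:ramp}
For every real solution there is a constant $\kappa\ge0$ such that, for all $h$,
\begin{equation}
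 \lim_{\ve\to+0}4\ve^2\int_0^\infty dt\,e^{-2\ve t}S_h(t)=\frac{\kappa}{2\pi}\int dx\,h^2 .
 \label{eq:ramp}
\end{equation}
Moreover, $\kappa=0$ if and only if, almost surely,
\begin{equation}
 \rho=\sum_iq_i\delta_{x_i},\qquad q_i=\pm1,
 \label{eq:discrete}
\end{equation}
where the $x_i$ are distinct and do not accumulate in $\cI$.
\end{theorem}

Equation \eqref{eq:ramp} says that $S_h(t)$ grows on average like $\kappa t\int h^2/2\pi$. The usual ramp, continued to infinite time, would give $\kappa=1$.

\begin{theorem}\label{thm:edge}
For every open subinterval $\cI'\subset\cI$,
\begin{equation}
 \kappa\le2\,{\rm Prob}(\rho\text{ is not a signed measure on }\cI').
 \label{eq:kbound}
\end{equation}
Furthermore, $\kappa=0$ in each of the following cases:
\begin{itemize}
\item[(a)] The background is finite.
\item[(b)] $\cI$ contains all large $x$, and the energy is almost surely bounded below on the support of $\rho$. The bound may be random.
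\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:gas}
Let $Y$ satisfy (i) and (ii). It is a real solution that admits sources and has $\kappa=0$ if and only if both of the following hold.
\begin{itemize}
\item[(1)] Almost surely \eqref{eq:discrete} holds with all $q_i$ equal to a single, possibly random, sign $\sigma$.
\item[(2)] Let $[a,b]\subset\cI$, let $x_1,\ldots,x_N$ be the levels in $(a,b)$, and put $\Yout=Y-\sum_{i\le N}\sigma/(z-x_i)$. Conditionally on $\sigma$, $N$ and $\Yout$, these levels have density proportional to
\begin{equation}
 \prod_{i<j}(x_i-x_j)^2\prod_i\exp\Bigl(2\sigma\int^{x_i}dx\,\Yout(x)\Bigr).
 \label{eq:gas}
\end{equation}
\end{itemize}
In this case $S_h(t)\to\bra\sum_ih(x_i)^2\ket$ as $t\to\infty$.
\end{theorem}

The sign $\sigma$ cannot be avoided, because $Y\to-Y$ is a symmetry. For $\sigma=1$, \eqref{eq:gas} is the eigenvalue density of a hermitian matrix model, in the potential produced by the background and by the other levels.

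\subsection{A closed equation for the two-boundary correlator}\label{sec:closed}

Write
\begin{equation}
 A=Y(z),\quad B=Y(w),\quad r=z-w,\quad G=\bra AB\ket,\quad P(z)=\bra Y(z)^2\ket .
\end{equation}
The function $P$ is holomorphic on $\Omega$, and
\begin{equation}
 D_zB=\frac{A-B}{r^2}-\frac{B'}{r}-k .
 \label{eq:DB}
\end{equation}
In all estimates we set $z=x+\ri\ve$ and $w=\bar z$, so that $G=\bra|Y|^2\ket$ and $r=2\ri\ve$. They are uniform for $x$ in compact subsets of $\cU\cap\cI$.

Taking $\Phi=B^2$ in \eqref{eq:loop} gives
\begin{equation}
 \bra|Y|^4\ket=\frac{G-P(w)}{2\ve^2}+\frac{P'(w)}{2\ri\ve}+\bra T(z)B^2+2kB\ket .
 \label{eq:four}
\end{equation}
Since $G\le\|Y\|_4^2$, the right side is at most $C\ve^{-2}(1+\|Y\|_4^2)$. Hence $\|Y\|_4=O(\ve^{-1})$. Cauchy's estimates and \eqref{eq:four} then give
\begin{equation}
 \|Y^{(j)}\|_4=O(\ve^{-j-1}),\qquad \bra|Y|^4\ket=\frac{G}{2\ve^2}+O(\ve^{-2}).
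 \label{eq:apriori}
\end{equation}

Now take \eqref{eq:loop} with $\Phi=Y'(u)B$. Subtract one half of the $z$-derivative of \eqref{eq:loop} with $\Phi=Y(u)B$, and set $u=z$. The quartic terms cancel, because $A^2A'=\frac12(A^2)'A$. At $u=z$ one has
\begin{equation}
 D_zY'(u)=\tfrac13W'''(z),\qquad \del_zD_zY(u)=\tfrac16W'''(z).
\end{equation}
What is left is
\begin{equation}
 \bigl\bra\tfrac14W'''(z)B+A'D_zB-\tfrac12A\,\del_zD_zB-TA'B+\tfrac12T'AB\bigr\ket=0 .
\end{equation}
Inserting \eqref{eq:DB} and $2\bra AA'\ket=P'(z)$, we find
\begin{equation}
\begin{aligned}
 &\del_z^3G-\frac4r\del_z\del_wG-\frac{4\del_zG+2\del_wG}{r^2}-\frac{4G}{r^3}\\
 &\qquad=-\frac{4P(z)}{r^3}-\frac{P'(z)}{r^2}
 +\bigl\bra4TA'B-2T'AB+K'''B+4kA'-2A\,\del_zk\bigr\ket ,
\end{aligned}
\label{eq:closed}
\end{equation}
where $T$ and $K$ are evaluated at $z$. The left side does not depend on the background. By \eqref{eq:apriori} and H\"older's inequality, the right side is $O(\ve^{-3})$.

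\subsection{The slope of the ramp}\label{sec:slope}

Substitute $\del_z=\frac12(\del_x-\ri\del_\ve)$ and $\del_w=\frac12(\del_x+\ri\del_\ve)$, and put $\theta=\ve\del_\ve$. Since $G$ is real, the imaginary and real parts of \eqref{eq:closed} are
\begin{align}
 (\theta+2)(\theta+1)(\theta-2)G+\ve^2(4-3\theta)\del_x^2G&=O(1),\label{eq:im}\\
 \del_x\bigl[\ve^2\del_x^2-3(\theta+1)(\theta-2)\bigr]G&=O(\ve^{-1}).\label{eq:re}
\end{align}
Let $G_f(\ve)=\int dx\,fG$ for real $f\in C_c^\infty(\cU\cap\cI)$. Integrate \eqref{eq:im} against $f$ and move $\del_x^2$ onto $f$. The second term is then $O(1)$ by \eqref{eq:apriori}, so
\[
 (\theta+2)(\theta+1)(\theta-2)G_f=O(1).
\]
None of the exponents $-2,-1,2$ is zero. Variation of constants therefore gives
\begin{equation}
 G_f=\frac{a(f)}{\ve^2}+\frac{b(f)}{\ve}+O(1),
 \label{eq:expansion}
\end{equation}
with $a,b$ linear in $f$. The remainder stays bounded after applying $\theta$ or $\theta^2$.

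Next integrate \eqref{eq:re} against $f$. The term of order $\ve^{-2}$ gives $a(f')=0$. A linear functional that vanishes on derivatives is a multiple of $\int f$, so we may write $a(f)=\frac\kappa4\int f$. We have shown that
\begin{equation}
 \Bigl|4\ve^2G_f(\ve)-\kappa\int dx\,f\Bigr|\le C\ve .
 \label{eq:uniform}
\end{equation}
As $G\ge0$ and $G$ does not depend on $\chi$, the constant $\kappa$ is non-negative and is the same on all of $\cI$. So far we have used only the $L^2$ norms of $T$ and $K$. Hence $C$ depends only on $f$, on $\chi$, and on the constants in (ii) for $p=4$ on the support of $\chi$.

To obtain \eqref{eq:ramp}, use Plancherel's theorem:
\begin{equation}
 \int dx\,\Bigl\bra\Bigl|\rho\Bigl(\frac{h}{x+\ri\ve-\cdot}\Bigr)\Bigr|^2\Bigr\ket
 =2\pi\int_0^\infty dt\,e^{-2\ve t}S_h(t).
\end{equation}
By \eqref{eq:CP} and \eqref{eq:apriori}, the function inside the modulus differs from $h(x)Y(x+\ri\ve)$ by a term whose $L^2$ norm is at most $C/(1+|x|)$. Thus \eqref{eq:ramp} follows from \eqref{eq:uniform} with $f=h^2$.

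We can now prove \eqref{eq:kbound}. Take $f\ge0$ supported in $\cI'$ with $\int f=1$, and let $v=2\ve Y(x+\ri\ve)$. By \eqref{eq:apriori} and \eqref{eq:uniform},
\begin{equation}
 \int dx\,f\bra|v|^2\ket\to\kappa,\qquad \int dx\,f\bra|v|^4\ket\to2\kappa .
\end{equation}
If $\rho$ is a measure on $\cI'$, then $v\to-2\ri\rho(\{x\})$, which is zero for almost every $x$. The bound on the fourth moment gives uniform integrability, so this event contributes nothing to the first limit. Let $p_0$ be the probability of its complement. The Cauchy-Schwarz inequality gives $\kappa\le\sqrt{2\kappa p_0}$, which is \eqref{eq:kbound}.

In particular, \eqref{eq:discrete} implies $\kappa=0$. Taking $\cI'=(x,x+1)$ with $x\to\infty$ proves Theorem \ref{thm:edge}(b).

\subsection{A vanishing slope implies discrete levels}\label{sec:discrete}

Suppose $\kappa=0$, and let $\cI_0\subset\cU\cap\cI$ be a compact interval. By \eqref{eq:expansion} and \eqref{eq:apriori},
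\begin{equation}
 \int_{\cI_0}dx\,\bra|Y|^2\ket=O(\ve^{-1}),\qquad \int_{\cI_0}dx\,\bra|Y|^4\ket=O(\ve^{-3}).
 \label{eq:improved}
\end{equation}
For real $f$ supported in the interior of $\cI_0$, define
\begin{equation}
 C_\ve=\ve^2\!\int dx\,fA^2B,\qquad
 L_\ve=\ve^2\!\int dx\,f(D_zB-TB),\qquad
 \cV_\ve=\ve^2\!\int dx\,fB\,D_z .
\end{equation}
Replacing $\Phi$ by $B\Phi$ in \eqref{eq:loop} and integrating over $x$ gives
\begin{equation}
 \bra(C_\ve+L_\ve)\Phi\ket=-\bra\cV_\ve\Phi\ket .
 \label{eq:cubic}
\end{equation}

We first take the limit of each term. From \eqref{eq:DB},
\[
 \ve^2D_zB=-\tfrac14(A-B)+\tfrac{\ri\ve}{2}B'-\ve^2k .
\]
Integrating the term $B'$ by parts and using \eqref{eq:improved}, we find $L_\ve\to\frac{\pi\ri}{2}\rho(f)$ in $L^2$. For a fixed polynomial $\Phi$, H\"older's inequality and \eqref{eq:improved} give $\bra\cV_\ve\Phi\ket=O(\ve^{1/2})$. In appendix \ref{sec:bound} we show that
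\begin{equation}
 \bra\cV_\ve\overline{C_\ve}\ket=O(1).
 \label{eq:VC}
\end{equation}
With $\Phi=\overline{C_\ve}$, equation \eqref{eq:cubic} then yields $\|C_\ve\|_2^2\le C(1+\|C_\ve\|_2)$. So $C_\ve$ is bounded in $L^2$.

Both $C_\ve$ and $\rho(f)$ lie in the $L^2$ closure of the polynomials $\Phi$. Therefore \eqref{eq:cubic} implies
\begin{equation}
 \nu_\ve(f)\rightharpoonup\rho(f)\ \text{ weakly in }L^2,\qquad
 \nu_\ve(dx)=\frac{2\ri}{\pi}\ve^2A^2B\,dx .
 \label{eq:weak}
\end{equation}

\paragraph{The density is a measure.}
By \eqref{eq:improved} and the Cauchy-Schwarz inequality, the expected total variation $\bra|\nu_\ve|(\cI_0)\ket$ is at most a constant $C_0$. Take test functions $f_1,\ldots,f_n$ with $|f_j|\le1$. Partition the probability space into events $E_j$ on which $\rho(f_j)$ is the largest. Then
\begin{equation}
 \bra\max_j\rho(f_j)\ket=\lim_{\ve\to0}\sum_j\bra1_{E_j}\nu_\ve(f_j)\ket\le C_0 .
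\end{equation}
Let the $f_j$ run through a countable dense family containing $0$. Monotone convergence shows that $\rho$ is almost surely a signed measure on the interior of $\cI_0$, with expected total variation at most $C_0$.

\paragraph{The masses are $\pm1$.}
Near the support of $f$, the function $Y$ is now the Cauchy transform of a finite signed measure $\mu$, a restriction of $\rho$, plus a holomorphic function. The terms of $\nu_\ve(f)$ containing the holomorphic function are $O(\ve)$ for each sample. The remaining term is the integral against $\mu^{\otimes3}$ of
\begin{equation}
 \frac{2\ri}{\pi}\ve^2\int\frac{f(x)\,dx}{(x+\ri\ve-y_1)(x+\ri\ve-y_2)(x-\ri\ve-y_3)} .
\end{equation}
By H\"older's inequality this kernel is bounded by $\frac4\pi\sup|f|$. It tends to $f(y_1)$ if $y_1=y_2=y_3$, and to zero otherwise. Dominated convergence gives, almost surely,
\[
 \nu_\ve(f)\to\sum_yf(y)\rho(\{y\})^3 .
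\]
The almost sure limit must agree with the weak limit \eqref{eq:weak}. Using countably many $f$, we obtain
\begin{equation}
 \rho=\sum_y\rho(\{y\})^3\,\delta_y .
\end{equation}
Thus $\rho$ is purely atomic, and each mass satisfies $q=q^3$. Finite total variation allows only finitely many atoms in $\cI_0$. This completes the proof of Theorem \ref{thm:ramp}.

\subsection{Finite backgrounds}\label{sec:finite}

We prove Theorem \ref{thm:edge}(a) by evaluating $\kappa$ far inside the forbidden region. Fix distinct non-real points $\zeta_1,\ldots,\zeta_d$. Let $\ell_a$ be their Lagrange polynomials, of degree $d-1$, and put
\begin{equation}
 Q(z)=c\prod_a(z-\zeta_a)+\sum_a\ell_a(z)Y(\zeta_a)^2 .
\end{equation}
Interpolating the polynomial \eqref{eq:finite} at these points gives
\begin{equation}
 \Bigl\bra(Y(z)^2-Q(z))\Phi+\cD_z\Phi-\sum_a\ell_a(z)\cD_{\zeta_a}\Phi\Bigr\ket=0 .
\end{equation}
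Take $\Phi=B^2-\overline{Q(z)}$, with $x$ large and $\ve$ bounded. The term $\bra\cD_zB^2\ket$ is evaluated as in \eqref{eq:four}. For the others we use
\begin{equation}
\begin{gathered}
 \bra\cD_{\zeta_a}B^2\ket=2\frac{\bra Y(\zeta_a)B\ket-P(w)}{(\zeta_a-w)^2}-\frac{P'(w)}{\zeta_a-w},\\
 \bra\cD_z\bar Q\ket=O\bigl(x^{d-1}(1+G^{1/2})\bigr),\qquad \bra\cD_{\zeta_a}\bar Q\ket=O(x^{d-1}).
\end{gathered}
\end{equation}
The result is
\begin{equation}
 \|Y^2-Q\|_2^2=\frac{G-P(w)}{2\ve^2}+\frac{P'(w)}{2\ri\ve}+O\bigl(x^{d-1}G^{1/2}+x^{2d-2}\bigr).
 \label{eq:far}
\end{equation}

Now let $x_0\to\infty$, and rescale by
\[
 \lambda=(cx_0^d)^{-1/2},\qquad \hat Y(\zeta)=\lambda Y(x_0+\lambda\zeta).
\]
Each $\hat Y$ is a real solution, with the same $\kappa$ by \eqref{eq:uniform}. For bounded $\zeta$, both $\lambda^2P$ and $\lambda^2Q$ tend to $1$, the latter in $L^2$. With $\eta=\im\zeta>0$ and $\hat G=\bra|\hat Y|^2\ket$, equation \eqref{eq:far} becomes
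\begin{equation}
 \|\hat Y^2-\lambda^2Q\|_2^2=\frac{\hat G-1}{2\eta^2}+o(1)\bigl(\eta^{-2}+\hat G^{1/2}\bigr).
 \label{eq:scaled}
\end{equation}
Since $\hat G\le\|\hat Y^2-\lambda^2Q\|_2+2$, this first gives $\|\hat Y\|_4\le C/\eta$ on bounded sets, uniformly in $x_0$.

At fixed $\zeta$, the left side of \eqref{eq:scaled} therefore equals $\bra|\hat Y|^4\ket-1+o(1)$, which is at least $\hat G^2-1+o(1)$. Hence
\begin{equation}
 (\hat G-1)\Bigl(\hat G+1-\frac{1}{2\eta^2}\Bigr)\le o(1),\qquad
 \hat G\ge|\bra\hat Y^2\ket|=1-o(1).
\end{equation}
So $\hat G\to1$ for $\eta\ge1$.

The functions $\bra\hat Y(\zeta)\hat Y(\zeta')\ket$ are holomorphic and locally uniformly bounded for $\im\zeta>0>\im\zeta'$. Any subsequential limit equals $1$ on an open part of the set $\zeta'=\bar\zeta$, and hence everywhere. Thus $\hat G\to1$ locally uniformly for all $\eta>0$.

Finally apply \eqref{eq:uniform} to $\hat Y$, with $\int f=1$. Its constant is uniform in $x_0$, so in the limit $|4\eta^2-\kappa|\le C\eta$. Letting $\eta\to0$ gives $\kappa=0$.

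\subsection{The Coulomb gas and the plateau}\label{sec:gas}

Suppose that $\kappa=0$ and that $Y$ admits sources. By Theorem \ref{thm:ramp}, $Y$ is meromorphic, with simple poles $x_i$ of residue $q_i$. Let $Y_i$ be the constant term of $Y$ at $x_i$. For real $f\in C_c^\infty(\cI)$, let $Y_s$ be obtained from $Y$ by moving the poles along the flow of $\dot x=f(x)$ for time $s$. Write $\del_f$ for the derivative at $s=0$.

Integrating \eqref{eq:P} against $-\bar\del\tilde f/\pi$ picks out the poles in $z$ and gives
\begin{equation}
 \bra\Lambda_f\Phi+\del_f\Phi\ket=0,\qquad
 \Lambda_f=-\frac1\pi\int d^2z\,\bar\del\tilde f\,Y^2=\sum_i\bigl[f'(x_i)+2q_if(x_i)Y_i\bigr].
 \label{eq:ibp}
\end{equation}
By (ii), $\Lambda_f$ lies in every $L^p$. In appendix \ref{sec:flow} we deduce that, for every bounded measurable $\Psi$,
\begin{equation}
 \bra\Psi(Y_t)\ket-\bra\Psi(Y)\ket=-\int_0^tds\,\bra\Lambda_f(Y)\Psi(Y_s)\ket .
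 \label{eq:flow}
\end{equation}

\paragraph{All signs are equal.}
Fix $a'<a<b<b'$ in $\cI$ and $M>0$. Let $E$ be the event that the following conditions hold:
\begin{itemize}
\item $Y$ has exactly two poles in $[a',b']$;
\item they lie in $(a,b)$ and have opposite residues;
\item the function $\Yout$ obtained by subtracting these two poles is bounded by $M$ on $[a',b']$.
\end{itemize}
Choose $f$ supported in $(a',b')$ and equal to $\frac{a+b}{2}-x$ on $[a,b]$. For $t\ge0$, the image $E_t$ of $E$ under the flow is the same event with $(a,b)$ contracted by $e^{-t}$. On $E_t$,
\begin{equation}
 \Lambda_f=-2+2q_1q_2\frac{f(x_1)-f(x_2)}{x_1-x_2}+2\sum_{i=1,2}q_if(x_i)\Yout(x_i).
\end{equation}
The first two terms cancel, so $|\Lambda_f|\le Ce^{-t}$ on $E_t$.

By \eqref{eq:flow} with $\Psi=1_E$, the probability $p(t)$ of $E_t$ obeys $p'=\bra\Lambda_f1_{E_t}\ket\ge-Ce^{-t}p$. Hence $p(t)\ge e^{-C}p(0)$. But the events $E_t$ decrease to the empty set, since the two poles are distinct. Thus $p(0)=0$. Any pair of adjacent poles with opposite residues lies in such an event with rational parameters. This proves (1). We set $\sigma=1$ if there are no poles.

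\paragraph{The conditional law.}
Let $f$ be supported in $(a,b)$. Its flow preserves $\sigma$, $N$ and $\Yout$. Take $\Psi$ to be a bounded function of these, supported on one value of $N$, times a test function $\phi$ on the simplex $a<x_1<\cdots<x_N<b$. Differentiating \eqref{eq:flow} at $t=0$ shows that the conditional law $\mu$ satisfies
\begin{equation}
 \int d\mu\sum_i\bigl[f(x_i)\del_i\phi+f'(x_i)\phi+2\sigma f(x_i)Y_i\,\phi\bigr]=0 .
\end{equation}
This holds almost surely for a countable dense set of pairs $(f,\phi)$, and hence for all pairs.

Near any point of the simplex we may choose $f=1$ around $x_i$ and $f=0$ around the other levels. We get $\del_i\mu=2\sigma Y_i\,\mu$ in the sense of distributions. The density \eqref{eq:gas} is positive and solves the same equations, and the simplex is connected. So $\mu$ is a multiple of it, which proves (2).

Conversely, assume (1) and (2). Integration by parts in \eqref{eq:gas} gives \eqref{eq:ibp} for polynomial $\Phi$ and for \eqref{eq:source}; all terms are integrable by (ii). This says that the distributional jump of $P_\Phi$ across $\cI$ vanishes, so $P_\Phi$ extends holomorphically. Theorem \ref{thm:ramp} then gives $\kappa=0$.

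\paragraph{The plateau.}
By (1) and (ii), the number of levels in a compact interval has a finite second moment. By (2), the expected measure of pairs $(x_i,x_j)$ with $i\ne j$ is absolutely continuous. The Riemann-Lebesgue lemma therefore removes the off-diagonal terms of $S_h(t)$ as $t\to\infty$. This completes the proof of Theorem \ref{thm:gas}.

The same argument applies to $Z(\beta)=\sum_ie^{\beta x_i}$ when $\sigma=1$ and $\bra Z(\beta)^2\ket<\infty$. It gives
\begin{equation}
 \lim_{t\to\infty}\bra Z(\beta+\ri t)Z(\beta-\ri t)\ket=\bra Z(2\beta)\ket .
\end{equation}

\subsection{Examples: Airy case, a Gaussian solution and JT gravity}\label{sec:examples}

\paragraph{Airy case.}
For $t_k=0$ one has $P_\Phi=2z\bra\Phi\ket/\gs^2$. A rescaling brings this to
\begin{equation}
 P_\Phi(z)=z\bra\Phi\ket .
 \label{eq:airy}
\end{equation}
We recall the case of Dyson index $2$ of \cite[Theorem 1.11]{BH}. Suppose that $-Y$ is a Nevanlinna function, meaning that $\im Y\le0$ in the upper half plane. Suppose also that its representing measure is a locally finite sum of positive integer point masses, that each $Y(w)$ has finite moments, and that \eqref{eq:airy} holds. Then the poles of $Y$ form the Airy point process.

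A Nevanlinna function with finite moments satisfies (i) and (ii), so the following result is stronger. It is proved in appendix \ref{sec:airy}.

\begin{corollary}\label{cor:airy}
Every real solution on $\bbR$ of \eqref{eq:airy} has $\rho=\sigma\sum_i\delta_{x_i}$, where $\sigma$ is a random sign and $\{x_i\}$ is the Airy point process.
\end{corollary}

\paragraph{A Gaussian solution.}
Let $\xi(z)=\int_0^\infty\sqrt t\,e^{\ri tz}d\mathsf{B}_t$ for $\im z>0$, where $\mathsf{B}$ is a standard complex Brownian motion. Put $Y=\xi-\ri$, and extend $\xi$ and $Y$ by (i). Then $\bra\xi(z)\xi(w)\ket=-(z-w)^{-2}$ when $z$ and $w$ lie in opposite half planes, and it vanishes otherwise.

For $\im z>0$, write $Y(z)^2=-1+\xi(z)(\xi(z)-2\ri)$ and apply Wick's theorem. With $\del_j=\del/\del Y(w_j)$, one finds
\begin{equation}
 P_\Phi=-\bra\Phi\ket-\sum_j\Bigl\bra\Bigl(\del_{w_j}\frac{\xi(w_j)}{z-w_j}\Bigr)\del_j\Phi\Bigr\ket
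 -\sum_{\im w_j>0>\im w_l}\frac{\bra\del_j\del_l\Phi\ket}{(z-w_j)^2(z-w_l)^2}.
\end{equation}
The same rational function is obtained for $\im z<0$. It has no poles at the $w_j$, by the definition \eqref{eq:P}. Hence $P_\Phi=-\bra\Phi\ket$.

This is the bulk loop equation, which the sine process also satisfies \cite{BH}. Here, however, $G=1+1/4\ve^2$, so $\kappa=1$ and the spectrum is not discrete. Mixtures with the sine process realize every $\kappa\in[0,1]$. Both sides of the dichotomy therefore occur, and Theorem \ref{thm:edge} would be false without a condition such as (a) or (b). This solution is the analogue on the line of the Gaussian limit of traces of random unitary matrices \cite{DS}.

\paragraph{JT gravity.}
Here $V_{\rm eff}'(\xi)=\sqrt2\sin(2\sqrt\xi)$ \cite{OS}. The potential is unstable, and non-perturbative completions modify the model in the forbidden region \cite{SSS}. Theorems \ref{thm:ramp} and \ref{thm:gas} and the bound \eqref{eq:kbound} apply on any interval $\cI$ where a completion obeys (i)--(iii). If its density is almost surely a measure on one subinterval, however small, then its spectrum is discrete on all of $\cI$.

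\section{Relation to other approaches}\label{sec:relation}

\subsection{Relation to characterizations by loop equations}

The theorems of \cite{BH,Riabov} identify the law of a given point process, for particular backgrounds and general Dyson index. Our results concern Dyson index $2$ and arbitrary backgrounds, and they produce the point process. For instance, if $-Y$ is a Nevanlinna function then $\rho$ is a positive measure. By \eqref{eq:kbound} and Theorem \ref{thm:ramp} it consists of unit masses. So at this index the particle hypothesis is redundant, both in the bulk and at the edge. Corollary \ref{cor:airy} and the Gaussian solution show that positivity is also redundant at the edge, but not in the bulk.

Passing from integration by parts to conditional laws, as in the second step of section \ref{sec:gas}, is a classical idea for point processes \cite{AKR}. The closest precedent for quantized masses is the Dean-Kawasaki equation. For smooth interactions, its solutions among positive measures are empirical measures of particles \cite{KLR1,KLR2}. The loop equations are a stationary version of that equation, with logarithmic interaction. In our setting the density is not known to be a measure at the outset. The closed equation \eqref{eq:closed} is what allows us to prove that it is one.

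\subsection{Relation to Marolf-Maxfield}

In \cite{MM}, the boundary operators commute on the Hilbert space of closed universes. Their joint eigenstates, the $\alpha$-states, form an ensemble. Our probability space is this ensemble, the Hartle-Hawking state is the constant function, and the Hilbert space is the $L^2$ closure of the polynomials $\Phi$. Reality of $Z(\beta)$ in each $\alpha$-state is condition (i), and real energies correspond to analyticity of $Y$ off the real axis. Theorems \ref{thm:ramp}--\ref{thm:gas} describe what the null state conditions of \cite{OS} imply for the $\alpha$-states: in the presence of an edge, almost every one has a discrete, non-degenerate spectrum.

Integrality has also been derived from reflection positivity in sectors with open universes \cite{CDMW}. Such positivity would make $\rho$ non-negative. We do not use it. The loop equations take its place, and they also give the level repulsion in \eqref{eq:gas}.

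\section{Conclusions and outlook}\label{sec:conclusion}

We have proved a converse to the loop equations of \cite{OS} at finite string coupling. For any couplings, a real solution has either an unending ramp or a discrete non-degenerate spectrum. The second alternative holds for all finite backgrounds and for all backgrounds with a ground state. With sources, the discrete solutions are exactly the Coulomb gases \eqref{eq:gas}, up to an overall sign.

Several questions remain. We have assumed the decomposition into $\alpha$-states rather than deriving it from the correlators. We have not decided which backgrounds possess a real solution, and we have proved uniqueness only in the Airy case. The equality of the signs $q_i$ was obtained using sources, and we do not know whether the polynomial equations alone imply it in general. Finally, the cancellation behind \eqref{eq:closed} is special to the unitary class, so unorientable theories would need a different closed equation.

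\appendix

\section{Proof of the bound \eqref{eq:VC}}\label{sec:bound}

For non-real $u\in\cU$ we have $\cV_\ve Y(u)=\ve^2H'(u)$, where
\begin{equation}
 H(u)=\int dx\,f(x)Y(x-\ri\ve)\frac{W(x+\ri\ve)-W(u)}{x+\ri\ve-u}
\end{equation}
is holomorphic. Let $[F]_p$ denote the $L^p$ norm of $F(x'+\ri\eta)$, taken over both the ensemble and $x'$ in a compact interval. For $\ve/2\le|\eta|\le2\ve$, equation \eqref{eq:improved} shows that $[Y]_4$ and $[W]_4$ are $O(\ve^{-3/4})$.

Take $u=x'+\ri\eta$ with $\eta\ne\ve$, and separate the two terms in the numerator of $H$. Each contains a convolution with $(x+\ri\delta)^{-1}$, where $\delta=\ve-\eta$. By the theorem of M.~Riesz, this convolution is bounded on $L^2(\bbR)$ and on $L^4(\bbR)$, uniformly in $\delta\ne0$. We use the $L^2$ bound for the first term and the $L^4$ bound for the second. H\"older's inequality gives $[H]_2=O(\ve^{-3/2})$.

Cauchy's estimate, averaged over a disk of radius $\ve/2$, reads
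\begin{equation}
 |H'(u)|^2\le C\ve^{-4}\int_{|v-u|<\ve/2}d^2v\,|H(v)|^2 .
\end{equation}
Integrating over $x'$ yields $[H']_2=O(\ve^{-5/2})$ on the lines $\eta=\pm\ve$. Finally, $\overline{C_\ve}$ is $\ve^2$ times an integral of three factors of $Y$, and $\cV_\ve$ replaces one of them by $\ve^2H'$. Hence
\begin{equation}
 |\bra\cV_\ve\overline{C_\ve}\ket|\le C\ve^4[Y]_4^2[H']_2=O(1).
\end{equation}

\section{Proof of relation \eqref{eq:flow}}\label{sec:flow}

Let $\varphi_s$ be the flow of $f$. Then
\begin{equation}
 Y_s(w)=Y(w)+\rho\Bigl(\frac{1}{w-\varphi_s(\cdot)}-\frac{1}{w-\cdot}\Bigr),
\end{equation}
and the test function here has compact support. So if $\Psi$ has the form \eqref{eq:source}, then $\Psi(Y_s)$ has the same form with an extra term $\ri\re\rho(\phi)$ in the exponent, for some $\phi\in C_c^\infty(\cI)$.

Equation \eqref{eq:ibp} extends to such functionals. To see this, approximate $\rho(\phi)$ by Riemann sums of the first integral in \eqref{eq:CP}. The sums converge almost surely. Applying $\del_f$ to them gives $\rho(f\phi_n')$, with $\phi_n'\to\phi'$ uniformly on the support of $f$. These converge in $L^1$ to $\rho(f\phi')=\del_f\rho(\phi)$, because the expected total variation of $\rho$ is locally finite.

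The group property of the flow now gives
\[
 \frac{d}{ds}\bra\Psi(Y_s)\ket=-\bra\Lambda_f(Y)\Psi(Y_s)\ket .
\]
This proves \eqref{eq:flow} for the exponentials \eqref{eq:source}. Both sides of \eqref{eq:flow} are integrals of $\Psi$ against finite signed measures on the space of functions $Y$. These measures have the same Fourier transform, so they coincide.

\section{Proof of Corollary \ref{cor:airy}}\label{sec:airy}

\paragraph{Moments.}
Fix $z_0$ with $\eta_0=\im z_0>0$, and an integer $n\ge2$. On the disk of radius $\eta_0/2$ around $z_0$, let $\delta(z)$ be the distance to the boundary, and put $M=\sup\delta(z)\|Y(z)\|_{2n}$. By Cauchy's estimates, both $\cD_zY(z)$ and $\cD_zY(\bar z)$ have $L^{2n}$ norm at most $CM\delta^{-3}$.

Take $\Phi=Y(z)^{n-2}Y(\bar z)^n$ in \eqref{eq:airy}. H\"older's inequality gives
\[
 \|Y\|_{2n}^3\le|z|\,\|Y\|_{2n}+CnM\delta^{-3}.
\]
Multiplying by $\delta^3$ and taking the supremum, we obtain $M^2\le C(|z_0|\eta_0^2+n)$. Therefore
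\begin{equation}
 \|Y(z)\|_{2n}\le C\bigl(|z|^{1/2}+\sqrt n/|\im z|\bigr).
 \label{eq:subgauss}
\end{equation}
So $Y$ has exponential moments and admits sources. By Theorems \ref{thm:edge}(a) and \ref{thm:gas}, all residues of $\sigma Y$ equal $1$.

\paragraph{Nevanlinna property.}
The function $v=\max(\im\sigma Y,0)$ is subharmonic in the upper half plane. It tends to zero at every real point, including the poles. The Poisson formula for a half disk of radius $R\ge2|z|$ gives
\begin{equation}
 v(z)\le\frac{C\im z}{R}\int_0^\pi d\vartheta\,v(Re^{\ri\vartheta})\sin\vartheta .
\end{equation}
By \eqref{eq:subgauss}, the expectation of the right side is $O(R^{-1/2})$. Hence $v=0$, and $-\sigma Y$ is a Nevanlinna function with unit masses.

\paragraph{Removing the sign.}
Taking $\Phi=B^2-\bar z$ in \eqref{eq:airy} gives $\|Y^2-z\|_2^2=(G-x)/2\ve^2$. Put $\sigma_R=-Y(\ri R)/\sqrt{\ri R}$. The last identity shows that $\sigma_R^2\to1$ in $L^2$ as $R\to\infty$. Since $\im\sigma Y(\ri R)\le0$, it follows that $\sigma_R\to\sigma$ in probability, and by \eqref{eq:subgauss} in every $L^p$. The same bound and Cauchy's estimate give $\cD_z\sigma_R\to0$ in every $L^p$.

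Insert $\sigma_R\Phi$ in \eqref{eq:airy} and let $R\to\infty$. We find that the equation remains true with an extra factor $\sigma$ inside the average. For a monomial $\Phi$ of degree $n$, the substitution $Y\to\sigma Y$ multiplies $(Y^2-z)\Phi+\cD_z\Phi$ by $\sigma^n$. Hence $\sigma Y$ satisfies \eqref{eq:airy}. It meets all the hypotheses of the theorem of \cite{BH} quoted in section \ref{sec:examples}, so its poles form the Airy process.

\end{document}
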